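\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\lcs}{lcs}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{ruled}[1]{\par\bigskip\hrule\medskip\noindent\textbf{#1}\par\smallskip\noindent\ignorespaces}{\par\medskip\hrule\bigskip}

\title{Contact Map Overlap and Longest Common Pattern:\\
\large Near-Polynomial Hardness from Two-Prover Interactive Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
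We prove that, for some constant $c>0$, approximating the contact map overlap within a factor of $n^{c/\log^* n}$ is NP-hard. This holds for contact maps of self-avoiding walks in the cubic lattice, and also for the longest common pattern of two permutations. Both of these special cases have $O(\sqrt n)$-approximation algorithms. To our knowledge, no superconstant NP-hardness was known even for arbitrary contact maps.

The reduction starts from a new multi-round proof system for NP. It has two provers and soundness error $1/n$, and uses $O(\log n\log^* n)$ bits of randomness and communication.
\end{abstract}

\section{Introduction}

We study the approximability of Contact Map Overlap (CMO). A \emph{contact map} is a graph with linearly ordered vertices, and its edges are called \emph{contacts}. The input consists of two contact maps $G=(V_G,E_G)$ and $H=(V_H,E_H)$ with $n$ vertices in total. An \emph{alignment} is a strictly increasing map $\varphi$ from a subset of $V_G$ to $V_H$. We look for an alignment that maximizes the overlap
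\begin{equation}
\bigl|\{\{u,v\}\in E_G:\ u,v\in\operatorname{dom}\varphi,\ \{\varphi(u),\varphi(v)\}\in E_H\}\bigr|.
\end{equation}

The overlap is a standard measure of similarity between protein structures~\cite{GIP,CCILW}. Vertices represent the residues along the chain, and contacts join residues that are close in the folded protein. In lattice models~\cite{IL}, a fold is a \emph{self-avoiding walk}: a sequence of distinct points of $\Z^2$ or $\Z^3$ in which consecutive points are at distance one. Its contacts are the non-consecutive pairs at distance one.

Another special case is the Longest Common Pattern problem. For permutations $\sigma$ and $\tau$, it asks for the largest length $\lcp(\sigma,\tau)$ of a subsequence of $\sigma$ that is order-isomorphic to a subsequence of $\tau$. This is CMO when a permutation $\sigma$ is represented by the matching $M_\sigma$ with contacts $\{i,|\sigma|+\sigma(i)\}$.

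\medskip
{\bf Previous Results.} Goldman, Istrail and Papadimitriou~\cite{GIP} proved that CMO is MAX SNP-hard, even for matchings. For self-avoiding walks in $\Z^2$ they proved NP-hardness and gave a constant-factor approximation. Agarwal, Mustafa and Wang~\cite{AMW} obtained an $O(\sqrt n)$-approximation in three dimensions, and gave evidence that a ratio of $n^{\varepsilon}$ is hard to achieve there for small $\varepsilon>0$. These works leave open whether $\mathrm{P}\ne\mathrm{NP}$ rules out a constant factor in three dimensions. The bound of~\cite{GIP} is the strongest NP-hardness of approximation that we know for CMO, and recent work still relies on it~\cite{KBHV}.

More is known for dense contact maps under stronger assumptions. When $G$ is a clique, CMO is the Densest $k$-Subgraph problem. Manurangsi~\cite{Man} ruled out a ratio of $n^{1/(\log\log n)^{C}}$ for that problem under ETH, for some constant $C$, and every ratio $n^{o(1)}$ under Gap-ETH. Contact maps of walks, however, have bounded degree.

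Bose, Buss and Lubiw~\cite{BBL} showed that deciding whether $\lcp(\sigma,\tau)=|\sigma|$ is NP-complete. By the Erd\H{o}s--Szekeres theorem, the longest common monotone pattern is a $\sqrt{\mathrm{OPT}}$-approximation. Bouvel, Rossin and Vialette~\cite{BRV} showed that searching in a fixed pattern-avoiding class does not improve the order of this ratio.

Our proof uses multi-prover interactive proofs~\cite{BGKW} with polynomially small error. The sliding scale conjecture~\cite{BGLR} predicts that NP has one-round proofs with a constant number of provers, error $1/n$, and $O(\log n)$ bits of randomness and communication. Dinur, Harsha and Kindler~\cite{DHK} achieve polynomially small error with $(\log\log n)^{O(1)}$ queries. Arnon, Chiesa and Yogev~\cite{ACY} achieve it with an interactive oracle proof that has $O(\log\log n)$ rounds and queries. A contact has two endpoints, so our reduction needs \emph{two} provers. In that case the best bound we know for error $1/n$ is $O(\log^2 n)$ bits, from parallel repetition~\cite{Raz}.

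\medskip
{\bf Our Results.} We show that CMO for self-avoiding walks in $\Z^3$ and Longest Common Pattern are NP-hard to approximate within $n^{c/\log^* n}$ (Theorem~\ref{thm:main}). Here $\log^*$ is the iterated logarithm. The reduction is deterministic and runs in polynomial time. It has perfect completeness: on positive instances, every contact of $G$ can be preserved. Thus, unless $\mathrm{P}=\mathrm{NP}$, the planar approximation has no three-dimensional analogue, even with ratio $2^{\log^{1-\varepsilon}n}$ or $n^{1/\log\log n}$.

We also show that NP has two-prover proofs with error $1/n$ and $O(\log n\log^* n)$ bits of randomness and communication (Theorem~\ref{thm:game}). These proofs have many rounds, so they give no new bound for Label Cover and do not prove the sliding scale conjecture. They suffice here because an increasing map can be made to behave like a prover who answers each question before seeing the next. We do not obtain NP-hardness within $n^{\varepsilon}$ for a fixed $\varepsilon$.

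The reduction uses a device of Makarychev, Manokaran and Sviridenko~\cite{MMS}. In their hardness proof for quadratic assignment, each constraint receives its own random pattern of edges, so that matching different constraints gains almost nothing. We need an ordered version of these patterns, which we construct explicitly. The earlier ideas used in the proof system are credited in Section~\ref{sec:game}.

\section{Hardness of Approximation}

All logarithms are to base two. We regard a permutation as a finite set of points with two linear orders, \emph{horizontal} (by position) and \emph{vertical} (by value). A common pattern of $\sigma$ and $\tau$ is then a bijection between a subset of $\sigma$ and a subset of $\tau$ that preserves both orders. We reduce from the following problem.

\begin{definition}[Two-Prover Game]
A game $\Gamma$ has a finite set $\Omega$ of coin tosses and finite answer sets $A=A_1\times\dots\times A_k$ and $B=B_1\times\dots\times B_l$. Each $\omega\in\Omega$ determines questions $x_1,\dots,x_k$ for Alice and $y_1,\dots,y_l$ for Bob. Some triples $(\omega,a,b)\in\Omega\times A\times B$ are \emph{accepting}. A strategy of Alice specifies each $a_t$ as a function of $x_1,\dots,x_t$. A strategy of Bob specifies each $b_t$ as a function of $y_1,\dots,y_t$. The value $\val(\Gamma)$ is the largest acceptance probability of a pair of strategies, for uniform $\omega$. The \emph{size} of the game is $|\Gamma|=|\Omega||A||B|$, and its number of \emph{rounds} is $\kappa=k+l$.
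\end{definition}

The next theorem is proved in Section~\ref{sec:game}.

\begin{theorem}\label{thm:game}
There is a deterministic algorithm that takes a 3CNF formula of size $n$ and an integer $\lambda$ with $\sqrt{\log n}\le\lambda\le2\log n$, and outputs a game $\Gamma$ with $O(\log n/\log\log n)$ rounds. The running time and the size of $\Gamma$ are $2^{O(\log n+\lambda\log^* n)}$. If the formula is satisfiable, then $\val(\Gamma)=1$. Otherwise $\val(\Gamma)\le O(\log^* n)\cdot2^{-\lambda}$.
\end{theorem}

The idea of the reduction is to let the horizontal axis represent Alice and the vertical axis represent Bob. Suppose that $\sigma$ has a point for each $\omega$, sorted horizontally by $(x_1,x_2,\dots)$. Suppose also that $\tau$ has a point for each accepting triple, sorted horizontally by $(x_1,a_1,x_2,a_2,\dots)$. With similar vertical orders, winning strategies embed $\sigma$ into $\tau$.

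The converse fails for two reasons. First, a common pattern may match points with different coin tosses. We discourage this by replacing each point with a \emph{cloud}, arranged according to a permutation that we call its \emph{signature}. Second, an increasing map may let $a_t$ grow with the later questions. We therefore insert after $x_t$ a dummy index $i_t$ with as many values as $a_t$. Along an increasing map, the pair $(a_t,i_t)$ takes fewer than $2|A_t|$ values, so this freedom is worth only a factor of two per round.

The signatures come from the following lemma, proved in the appendix.

\begin{lemma}\label{lem:sig}
For every positive multiple $L$ of $16$, one can construct in time $2^{O(L)}$ a family of $2^{L/4}$ permutations of length $m=2^{31L}$ such that $\lcp(\theta,\theta')\le2^{-L}m$ for any two distinct members $\theta,\theta'$.
\end{lemma}

\begin{ruled}{Hardness Reduction}
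\textbf{Input:} A game $\Gamma$, with $A_t=\{0,\dots,|A_t|-1\}$ and $B_t=\{0,\dots,|B_t|-1\}$.\\
\textbf{Output:} Permutations $\sigma$ and $\tau$.\\
\textbf{Parameters:} $L$ is the least positive multiple of $16$ with $2^{L/4}\ge|\Gamma|$, and $m=2^{31L}$.
\begin{itemize}
\item Let $I=\Omega\times A\times B$, and write its elements as $e=(\omega,i,j)$. Let $I'$ consist of all $(e,a,b)$ such that $e=(\omega,i,j)\in I$ and $(\omega,a,b)$ is accepting.
\item Fix arbitrary linear orders on the questions and on $I$, $A$ and $B$. Define horizontal and vertical orders on $I$ and $I'$ by comparing the following keys lexicographically, where $x_t,y_t$ are the questions for $\omega$:
\[
\begin{array}{c|l|l}
&\text{horizontal key}&\text{vertical key}\\\hline
e&(x_1,i_1,\dots,x_k,i_k,e)&(y_1,j_1,\dots,y_l,j_l,e)\\
(e,a,b)&(x_1,a_1,i_1,\dots,x_k,a_k,i_k,e,b)&(y_1,b_1,j_1,\dots,y_l,b_l,j_l,e,a)
\end{array}
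\]
\item Assign distinct signatures $\theta_e$ from Lemma~\ref{lem:sig} to the elements $e\in I$.
\item The permutation $\sigma$ has a cloud of $m$ points for each $e\in I$, and $\tau$ has one for each $(e,a,b)\in I'$. Each of these clouds is a copy of $\theta_e$. Points in different clouds are compared as their clouds are.
\end{itemize}
\end{ruled}

The running time is polynomial in the description length of $\Gamma$, and $|\sigma|=m|\Gamma|$.

\begin{lemma}[Completeness]\label{lem:complete}
If $\val(\Gamma)=1$, then $\lcp(\sigma,\tau)=|\sigma|$.
\end{lemma}
\begin{proof}
Let $a(\omega)$ and $b(\omega)$ be the answers of strategies that always win. Map the cloud of $e=(\omega,i,j)$ identically onto the cloud of $(e,a(\omega),b(\omega))$. For $e\ne e'$, consider the first entry in which their horizontal keys differ. In the keys of their images, an answer $a_t$ precedes this entry only if $x_1,\dots,x_t$ agree, and then $a_t$ agrees too. The same entry therefore decides the order of the images. The argument for the vertical order is identical.
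\end{proof}

For soundness, call $S\subseteq I'$ \emph{consistent} if the map $(e,a,b)\mapsto e$ is injective on $S$ and preserves both orders on $S$.

\begin{lemma}\label{lem:consistent}
Every consistent set $S$ has at most $2^\kappa\val(\Gamma)|\Gamma|$ elements.
\end{lemma}
\begin{proof}
Suppose that the horizontal keys of two elements of $S$ agree up to and including $x_t$, and continue with $(a_t,i_t)$ and $(a'_t,i'_t)$. We claim that $a_t+i_t=a'_t+i'_t$ implies $(a_t,i_t)=(a'_t,i'_t)$. Otherwise, say, $a_t<a'_t$ and $i_t>i'_t$. The two elements are then ordered one way in $I'$ and their images the other way in $I$, contrary to consistency.

For each integer vector $u$ with $0\le u_t<2|A_t|$, define a strategy of Alice. She maintains a prefix of the horizontal key of an element of $S$, initially empty. On receiving $x_t$, she extends it by $(x_t,a_t,i_t)$ with $a_t+i_t=u_t$, and answers $a_t$. By the claim there is at most one such extension. If there is none, she answers $0$ from then on. Define a strategy of Bob in the same way from the vertical keys, for each $v$ with $0\le v_t<2|B_t|$.

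Let $((\omega,i,j),a,b)\in S$, and put $u=a+i$ and $v=b+j$. On coin tosses $\omega$, the strategies $u$ and $v$ reconstruct $a,i,b,j$, and they win. So $S$ injects into the set of triples $(u,v,\omega)$ such that the strategies $u,v$ win on $\omega$. There are $2^\kappa|A||B|$ pairs $(u,v)$, and each wins on at most $\val(\Gamma)|\Omega|$ coin tosses.
\end{proof}

\begin{corollary}[Soundness]\label{cor:sound}
$\lcp(\sigma,\tau)\le2^{\kappa+1}\val(\Gamma)\,|\sigma|$.
\end{corollary}
\begin{proof}
If no triple is accepting, then $\tau$ is empty. So assume $\val(\Gamma)\ge1/|\Gamma|$, and fix a common pattern. If $e\ne e'$, the pattern matches at most $2^{-L}m$ points between the clouds of $e$ and $(e',a,b)$. All such pairs of clouds together contribute at most
\[
|I||I'|\,2^{-L}m\le|\Gamma|^3\,2^{-L}m\le m\le\val(\Gamma)|\sigma|.
\]
For each $e$ whose cloud has a point matched into a cloud of the form $(e,a,b)$, choose one such $(e,a,b)$. The chosen elements form a consistent set $S$, and at most $m|S|$ matched points remain to be counted. Now apply Lemma~\ref{lem:consistent}.
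\end{proof}

To pass from permutations to walks we use an elementary routing argument, also proved in the appendix.

\begin{lemma}\label{lem:walk}
Given a permutation $\sigma$, one can construct in polynomial time a self-avoiding walk in $\Z^3$ whose contact map, with isolated vertices deleted, is $M_\sigma$.
\end{lemma}

\begin{theorem}\label{thm:main}
For some constant $c>0$, both of the following problems are NP-hard.
\begin{enumerate}
\item Given permutations $\sigma,\tau$ of total length $N$, distinguish $\lcp(\sigma,\tau)=|\sigma|$ from $\lcp(\sigma,\tau)<N^{-c/\log^*N}|\sigma|$.
\item Given two self-avoiding walks in $\Z^3$ of total length $N$, with contact maps $G$ and $H$, distinguish maximum overlap $|E_G|$ from maximum overlap less than $N^{-c/\log^*N}|E_G|$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given a formula of sufficiently large size $n$, apply Theorem~\ref{thm:game} with $\lambda=\lceil\log n/\log^*n\rceil$. Add unused coin tosses if necessary, so that $|\Gamma|\ge n$. Construct $\sigma$ and $\tau$, and for the second statement convert them to walks by Lemma~\ref{lem:walk}. Isolated vertices do not affect the overlap, and an alignment maps the smaller endpoint of a preserved contact to the smaller endpoint of its image. Hence the maximum overlap is $\lcp(\sigma,\tau)$, while $|E_G|=|\sigma|$.

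The construction takes polynomial time, so in both cases $n\le N\le n^C$ for a constant $C$. If the formula is satisfiable, Lemma~\ref{lem:complete} applies. Otherwise, since $\kappa=o(\lambda)$, Corollary~\ref{cor:sound} gives
\[
\frac{\lcp(\sigma,\tau)}{|\sigma|}\le O(\log^*n)\cdot2^{\kappa-\lambda}<2^{-\lambda/2}\le N^{-1/(2C\log^*N)}.\qedhere
\]
\end{proof}

\begin{remark}
Label Cover is the case $k=l=1$. Under the Projection Games Conjecture~\cite{Mos}, the same reduction therefore gives hardness within $N^{\varepsilon}$ for some fixed $\varepsilon>0$.
\end{remark}

\section{Two-Prover Proof System}\label{sec:game}

We now prove Theorem~\ref{thm:game}. Alice receives a random key $z$ and returns a short \emph{digest} of a PCP proof. Bob receives the PCP queries. He justifies his answers by a sumcheck whose challenges are the coordinates of $z$, revealed one at a time.

An ordinary sumcheck is too expensive: a cheater needs luck in only one round, so every challenge must be long. We add redundancy so that he needs luck in most rounds. The messages then have polylogarithmic length, which is still too much, so Bob sends just one random evaluation of each. The assertion that valid messages with these evaluations exist is a small system of linear equations. Alice, who has not seen the evaluation points, commits to its solution, and we repeat. After $O(\log^*n)$ stages the solution is short enough to send in full.

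The sumcheck is due to Lund, Fortnow, Karloff and Nisan~\cite{LFKN}. We use it in the form of recursive folding of an inner product, as in Bootle et al.~\cite{BCCGP}. Committing to a PCP and opening its queries is Kilian's idea~\cite{Kil}, and a secret evaluation serves as a digest in streaming proofs~\cite{CTY}. The recursion is a form of proof composition~\cite{AS}.

We rely on two published results.

\begin{theorem}[\cite{AS,ALMSS}; see {\cite[Theorem 1.2]{DHK}}]\label{thm:pcp}
For $1\le\lambda\le2\log n$, 3SAT has a nonadaptive polynomial-time verifier that uses $O(\log n)$ random bits and reads $O(\lambda)$ bits of a proof of length $n^{O(1)}$. It has perfect completeness and soundness error $2^{-\lambda}$.
\end{theorem}

\begin{theorem}[Expander walks \cite{AKS,IZ}]\label{thm:walks}
For $0<\varepsilon\le1/2$, one can efficiently generate $k$ strings in $\{0,1\}^R$ from $R+O(k\log(1/\varepsilon))$ random bits so that, for every set of density at most $\varepsilon$, all $k$ strings lie in the set with probability at most $(2\varepsilon)^k$.
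\end{theorem}

Let $\K$ be the algebraic closure of $\mathrm{GF}(2)$. All fields below are subfields of $\K$. We identify a vector $w\in\K^d$ with the polynomial of degree less than $d$ that has these coefficients, and write $w(y)$ for its value at $y$. We identify the linear form $w\mapsto\ip{\phi}{w}=\sum_i\phi_iw_i$ with the vector $\phi$. The following standard bound is proved in the appendix.

\begin{lemma}\label{lem:list}
Let $Y$ be a finite set and $\eta>0$.
\begin{enumerate}
\item[(a)] An indexed family of subsets of $Y$ of density at least $\eta$, whose pairwise intersections have density at most $\eta^2/2$, has at most $2/\eta$ members.
\item[(b)] If $Y\subset\K$ and $|Y|\ge2d/\eta^2$, then for every $g:Y\to\K^s$, at most $2/\eta$ tuples of $s$ polynomials of degree less than $d$ agree with $g$ on at least an $\eta$ fraction of $Y$.
\end{enumerate}
\end{lemma}

\subsection{Opening a Digest}\label{sec:open}

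Fix a finite field $F$ and integers $h\ge2$ and $r\ge1$. Put $T=4r$ and $k=hT$. Let $w,\phi\in F^{h^r}$ and $z\in F^T$. We define vectors $w^{t,i},\phi^{t,i}\in F^{h^{r-i}}$ for $0\le t\le T$ and $0\le i\le r$.

Set $w^{0,0}=w$ and $\phi^{0,0}=\phi$. All other vectors with $t=0$ or $i=0$ are zero. For $t,i\ge1$, cut each of $w^{0,i-1},\dots,w^{t-1,i-1}$ into $h$ pieces of equal length, and list the pieces in order as $u_0,\dots,u_{ht-1}$. Obtain $\psi_0,\dots,\psi_{ht-1}$ from $\phi^{0,i-1},\dots,\phi^{t-1,i-1}$ in the same way. Define
\[
w^{t,i}=\sum_bz_t^{\,b}u_b,\qquad
\phi^{t,i}=\sum_az_t^{\,ka}\psi_a,\qquad
G^{t,i}(Z)=\sum_{a,b}\ip{\psi_a}{u_b}Z^{ka+b}.
\]
The polynomial $G^{t,i}$ has degree less than $k^2$, does not depend on $z_t,\dots,z_T$, and satisfies $G^{t,i}(z_t)=\ip{\phi^{t,i}}{w^{t,i}}$. The \emph{digest} of $w$ under the key $z$ is
\[
H=(w^{1,r},\dots,w^{T,r})\in F^T.
\]
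It does not depend on $\phi$.

For a polynomial $G$, let $D_s(G)$ be the sum of its coefficients at $Z^{(k+1)a}$ over $hs\le a<h(s+1)$. For $s<t$ we have $D_s(G^{t,i})=\ip{\phi^{s,i-1}}{w^{s,i-1}}$. Hence, with $v=\ip{\phi}{w}$,
\begin{equation}\label{eq:open}
\begin{aligned}
D_0(G^{t,1})&=v&&(1\le t\le T),\\
D_s(G^{t,i})&=G^{s,i-1}(z_s)&&(1\le s<t\le T,\ 2\le i\le r),\\
G^{t,r}(z_t)&=\phi^{t,r}H_t&&(1\le t\le T).
\end{aligned}
\end{equation}
For given $\phi$, $z$ and an arbitrary $H\in F^T$, we view (\ref{eq:open}) as a linear system whose unknowns are $v$ and the coefficients of the $G^{t,i}$. Its coefficient matrix depends only on $z$.

Given two solutions $(v,G)$ and $(\tilde v,\tilde G)$ over $\K$, call an index $t$ a \emph{collision} if for some $i$ the polynomials $G^{t,i}$ and $\tilde G^{t,i}$ are different but agree at $z_t$.

\begin{lemma}\label{lem:collide}
If $v\ne\tilde v$, then more than $3r$ indices are collisions.
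\end{lemma}
\begin{proof}
Otherwise there are indices $t_1<\dots<t_r$ that are not collisions. We show by induction that $G^{t_i,i}(z_{t_i})\ne\tilde G^{t_i,i}(z_{t_i})$. The polynomials $G^{t_i,i}$ and $\tilde G^{t_i,i}$ are different. For $i=1$ this follows from the first line of (\ref{eq:open}), and for $i>1$ from the second line with $s=t_{i-1}$. Since $t_i$ is not a collision, their values at $z_{t_i}$ differ. For $i=r$ this contradicts the third line.
\end{proof}

To open $q$ forms, we run this construction for each of them with the same key. The \emph{message} $m_t$ is the concatenation of the coefficient vectors of the $G^{t,i}$, over all $i$ and all $q$ forms. It has length $\ell=qrk^2$. The \emph{transcript} is the vector $(v_1,\dots,v_q,m_1,\dots,m_T)$, of length $q+T\ell$. In the soundness analysis, a transcript is any vector over $\K$ of this shape.

\subsection{Testing Linear Equations}

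Lemma~\ref{lem:collide} will bind the provers to one value for each linear form, but these values need not depend linearly on the form. We therefore need a tester that works with an arbitrary \emph{oracle}, that is, an arbitrary function $\pi$ from linear forms over $F$ to $\K$. Our tester follows the WHIR protocol~\cite{WHIR}, including the extra evaluation of~\cite{DEEP} that singles out one member of a list. The field is large enough here to allow a short direct analysis.

\begin{lemma}\label{lem:tester}
Let $r\ge1$, let $P\ge\max(2^r,16r^2)$ be a power of two, and let $|F|\ge P^9$. There is an efficient tester that takes a system $E$ of at most $P$ linear equations over $F$ in $2^r$ unknowns. It uses $O(r\log P)$ random bits, the number depending only on $r$ and $P$. It outputs $q=4r(7r+1)$ linear forms over $F$ (the \emph{queries}) and at most $q$ linear equations over $F$ on their values (the \emph{tests}), with the following properties.
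\begin{enumerate}
\item[(a)] The queries and the coefficient matrix of the tests depend only on the random bits and the coefficient matrix of $E$.
\item[(b)] If $w$ solves $E$, then the values of the queries at $w$ pass the tests.
\item[(c)] For every oracle $\pi$ there is a set $W(\pi)\subset\K^{2^r}$ of at most $2P^3$ vectors, independent of $E$, such that if no member of $W(\pi)$ solves $E$, then $\pi$ passes the tests with probability at most $P^{-r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $Y\subseteq F$ with $|Y|=P^9$. In this proof, subscripts $0$ and $1$ on a vector denote its two halves, and the \emph{$\alpha$-fold} of $u$ is $u_0+\alpha u_1$.

\begin{ruled}{Basic Test}
Pick $\gamma_0$ and $\alpha_i,y'_i,y_i,\gamma_i$ $(1\le i\le r)$ independently and uniformly from $Y$. Let $w^{(0)}=w$ be the vector of unknowns, and let $w^{(i)}$ be the $\alpha_i$-fold of $w^{(i-1)}$.
\begin{enumerate}
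\item Add up the equations of $E$ with multipliers $1,\gamma_0,\gamma_0^2,\dots$. Write the sum as $\ip{\psi^{(0)}}{w^{(0)}}=c_0$.
\item For $i=1,\dots,r$, query the following seven linear forms in $w$, where $a,b\in\{0,1\}$:
\[
\ip{\psi_a^{(i-1)}}{w_b^{(i-1)}},\qquad w^{(i)}(y'_i),\qquad w_b^{(i-1)}(y_i).
\]
Denote the answers by $g_{ab}$, $e$ and $f_b$. Test that $g_{00}+g_{11}=c_{i-1}$. Then add up the four equations
\begin{equation}\label{eq:four}
\ip{\psi_a^{(i-1)}}{w^{(i)}}=g_{a0}+\alpha_ig_{a1}\ \ (a=0,1),\qquad
w^{(i)}(y'_i)=e,\qquad w^{(i)}(y_i)=f_0+\alpha_if_1
\end{equation}
with multipliers $1,\gamma_i,\gamma_i^2,\gamma_i^3$. Write the sum as $\ip{\psi^{(i)}}{w^{(i)}}=c_i$.
\item Query the scalar $w^{(r)}$, and test that the answer $f$ satisfies $\psi^{(r)}f=c_r$.
\end{enumerate}
\end{ruled}

The basic test makes $7r+1$ queries and $r+1$ tests. Properties (a) and (b) hold by construction.

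Fix an oracle $\pi$. For $i<r$ and given $\alpha_1,\dots,\alpha_i$, let $\Phi_i(y)\in\K^2$ be the pair of answers of $\pi$ to the forms $w_0^{(i)}(y)$ and $w_1^{(i)}(y)$. Let $W_i$ be the set of $u\in\K^{2^{r-i}}$ such that $(u_0(y),u_1(y))=\Phi_i(y)$ for at least a $P^{-3}$ fraction of $y\in Y$. Let $W_r=\{f\}$. Each $W_i$ depends only on $\pi$ and $\alpha_1,\dots,\alpha_i$, and $|W_i|\le2P^3$ by Lemma~\ref{lem:list}(b). We set $W(\pi)=W_0$.

Call level $i$ \emph{infeasible} if no $u\in W_i$ satisfies $\ip{\psi^{(i)}}{u}=c_i$. Suppose that no member of $W_0$ solves $E$. Each member then satisfies the sum in Step 1 for fewer than $P$ values of $\gamma_0$. So level $0$ is infeasible except with probability $2P^4/P^9\le1/P$.

Condition on the coins chosen before iteration $i$. They determine $W_{i-1}$, $\Phi_{i-1}$ and the answers $g_{ab}$. Assume that level $i-1$ is infeasible and that $g_{00}+g_{11}=c_{i-1}$. We expose the four new coins in order.

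\emph{Choice of $\alpha_i$.} Every $u\in W_{i-1}$ has $\ip{\psi_a^{(i-1)}}{u_b}\ne g_{ab}$ for some $a,b$. Its fold therefore satisfies the first two equations of (\ref{eq:four}) for at most one value of $\alpha_i$.

Call $\alpha\in Y$ \emph{exceptional} if some $p_\alpha\in\K^{2^{r-i}}$ is not the $\alpha$-fold of a member of $W_{i-1}$, yet $p_\alpha(y)$ equals the $\alpha$-fold of $\Phi_{i-1}(y)$ on a set $S_\alpha\subseteq Y$ of density at least $1/P$. For distinct exceptional $\alpha$ and $\alpha'$, let $u$ be the unique vector with $\alpha$-fold $p_\alpha$ and $\alpha'$-fold $p_{\alpha'}$. Then $u\notin W_{i-1}$, and $(u_0,u_1)$ agrees with $\Phi_{i-1}$ on $S_\alpha\cap S_{\alpha'}$. This intersection therefore has density less than $P^{-3}$. By Lemma~\ref{lem:list}(a), at most $2P$ values are exceptional.

Thus, except with probability $(2P^3+2P)/P^9$, every member of $W_i$ that satisfies the first two equations satisfies the fourth for less than a $1/P$ fraction of the choices of $y_i$.

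\emph{Choice of $y'_i$.} Except with probability $\binom{2P^3}{2}P/P^9\le2/P^2$, the members of $W_i$ take distinct values at $y'_i$. Then at most one of them satisfies the third equation, and it is determined before $y_i$ is chosen.

\emph{Choice of $y_i$.} It follows that, except with probability $1/P$, every member of $W_i$ violates one of the equations (\ref{eq:four}).

\emph{Choice of $\gamma_i$.} Each member of $W_i$ now satisfies the sum for at most three values of $\gamma_i$. So level $i$ is infeasible except with probability $6P^3/P^9$.

These four probabilities add up to at most $2/P$. If level $r$ is infeasible, the last test fails. Hence $\pi$ passes the basic test with probability at most $(2r+1)/P\le P^{-1/2}$.

The tester runs the basic test $4r$ times, with coins generated by Theorem~\ref{thm:walks} for $\varepsilon=P^{-1/2}$. It uses $O(r\log P)$ random bits, and its error is at most $(2P^{-1/2})^{4r}\le P^{-r}$.
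\end{proof}

\subsection{The Game}

We may assume that $n$ is larger than any given constant. The game has stages $j=0,\dots,J$. Stage $j$ uses Section~\ref{sec:open} with parameters $h_j,r_j,q_j$. These determine $T_j$, $k_j$, $\ell_j$ and the transcript length $d_{j+1}=q_j+T_j\ell_j$.

\medskip
{\bf Dimensions.} Let $h_0=\lceil\log n\rceil$, and let $q_0$ be the number of queries in Theorem~\ref{thm:pcp}. Choose $r_0=\Theta(\log n/\log\log n)$ so that $h_0^{r_0}$ is at least the length of the PCP proof. For $j\ge1$, set
\[
h_j=2,\qquad r_j=\lceil\log d_j\rceil,\qquad q_j=4r_j(7r_j+1).
\]
Then $r_1=O(\log\log n)$, and $d_{j+1}=O(r_j^6)$ for $j\ge1$. So there is a constant $r^*$ such that $r_{j+1}\le7\log r_j\le r_j/2$ whenever $j\ge1$ and $r_j>r^*$. Let $J$ be the first index with $r_J\le r^*$. We have
\[
J=O(\log^*n),\qquad d_{J+1}=O(1),\qquad r_{j+1}\le r_j/2\quad(0\le j<J).
\]
Also $d_j\ge2^{13}$ for $j\ge1$, so every $r_j$ is at least $13$. We pad vectors with zeros, and linear systems with unused unknowns, to reach length $h_j^{r_j}$.

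\medskip
{\bf Fields and coins.} Stage $j$ will produce a system of at most $q_j+2q_jr_jT_j^2+T_j$ equations. Choose $\Lambda=(\log n)^{O(1)}$ at least as large as all these numbers, all $\ell_j$ and $16r_j^2$, and all $2^{r_j}$ with $j\ge1$. Let $P_j$ be the least power of two that is at least $\max(2^{\lambda/r_j},\Lambda)$. Since $\lambda\ge\sqrt{\log n}$ and $r_j\ge13$,
\begin{equation}\label{eq:P}
2P_j^3\le2^\lambda\le P_j^{r_j}.
\end{equation}
Moreover, $r_0\log P_0=O(\log n)$, and $r_j\log P_j=O(\lambda)$ for $j\ge1$.

Stage $j$ works over a field $F_j$ with a fixed subset $Y_j$ of size $P_j^9$. It uses three independent uniform strings: $y^j\in Y_j^{T_j}$, $z^j\in F_j^{T_j}$ and $\rho^j$. The string $\rho^0$ holds the coins of the PCP verifier. For $j\ge1$, the string $\rho^j$ holds the coins of the tester of Lemma~\ref{lem:tester} with parameters $r_j,P_j$. Strings with negative superscripts are empty.

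Let $R_j$ be the total number of random bits in $(y^{j-1},\rho^j,y^j)$. It does not depend on the fields. We have $R_0,R_1=O(\log n)$ and $R_j=O(\lambda)$ for $j\ge2$, while $R_j\ge36r_j\log P_j\ge\lambda$. Take $F_j=\mathrm{GF}(2^{f_j})$, where $f_j$ is the least power of two such that
\begin{equation}\label{eq:f}
f_j\ge\max_{i\le j}\,4R_i/r_i.
\end{equation}
Then $|F_j|\ge P_j^9$ and $F_0\subseteq F_1\subseteq\dots\subseteq F_J$.

\begin{ruled}{Two-Prover Game}
\textbf{Alice.} In round $j=0,\dots,J$ she receives $(y^{j-2},\rho^{j-1},z^j)$ and answers $H^j\in F_j^{T_j}$. In round $J+1$ she receives $(y^{J-1},\rho^J)$ and answers $w^*\in F_J^{d_{J+1}}$.

\smallskip\noindent
\textbf{Bob.} He receives, in this order,
\[
\rho^0,\ y^0_1,z^0_1,\dots,y^0_{T_0},z^0_{T_0},\ \rho^1,\ y^1_1,z^1_1,\dots,y^J_{T_J}.
\]
Right after $\rho^0$ he answers $\beta\in\{0,1\}^{q_0}$. Right after each $y^j_t$ he answers $b^j_t\in F_j$.

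\smallskip\noindent
\textbf{Verifier.} For $j=0,\dots,J$ it does the following.
\begin{enumerate}
\item It determines $q_j$ queries and tests on their values $v_1,\dots,v_{q_j}$. For $j=0$, the queries are the coordinate forms of the positions read by the PCP verifier on coins $\rho^0$, and the tests are $v_i=\beta_i$. For $j\ge1$, they are the output of the tester on the system $E_j$ with coins $\rho^j$.
\item It forms a linear system $E_{j+1}$ over $F_j$ in an unknown transcript $(v_1,\dots,v_{q_j},m_1,\dots,m_{T_j})$. The system consists of
\begin{enumerate}
\item[(i)] the tests;
\item[(ii)] the equations (\ref{eq:open}) for each query, with key $z^j$ and digest $H^j$;
\item[(iii)] the equations $m_t(y^j_t)=b^j_t$ for $1\le t\le T_j$.
\end{enumerate}
\end{enumerate}
It accepts if the PCP verifier accepts $\beta$ on coins $\rho^0$ and $w^*$ solves $E_{J+1}$.
\end{ruled}

The answers of the provers enter only the right-hand sides of these systems. Indeed, by induction and Lemma~\ref{lem:tester}(a), the coefficient matrix of $E_{j+1}$ is determined by the coins of stages $0,\dots,j$. In particular, \emph{the queries of stage $j$ are determined by $\rho^j$ and the coins of the earlier stages}.

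\subsection{Analysis of the Game}

\begin{claim}\label{claim:size}
The game has $O(\log n/\log\log n)$ rounds. Its size, and the time needed to construct it, are $2^{O(\log n+\lambda\log^*n)}$.
\end{claim}
\begin{proof}
The number of rounds is $J+3+\sum_jT_j=O(r_0)$. By (\ref{eq:f}) and the geometric decay of the $r_j$,
\[
\sum_jT_jf_j\le32\sum_i\frac{R_i}{r_i}\sum_{j\ge i}r_j\le64\sum_iR_i=O(\log n+\lambda\log^*n).
\]
The coins take at most $\sum_j(R_j+T_jf_j)$ bits. The answers take $q_0+2\sum_jT_jf_j+d_{J+1}f_J$ bits. Within the stated time we can construct the fields by exhaustive search and evaluate the verifier on every triple.
\end{proof}

\begin{lemma}[Completeness]\label{lem:gamecomplete}
If the formula is satisfiable, the game has value $1$.
\end{lemma}
\begin{proof}
Let $w_0$ be a PCP proof that is always accepted. Let $w_{j+1}$ be the transcript obtained by opening the queries of stage $j$ on $w_j$ with key $z^j$. By induction, $w_j$ is determined by $(y^{\le j-2},\rho^{\le j-1},z^{\le j-1})$, so Alice knows it in round $j$. She answers with the digest of $w_j$ under $z^j$, and in the last round with $w^*=w_{J+1}$.

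Bob takes $\beta$ from $w_0$. The message $m_t$ of stage $j$ is determined by the coins of the earlier stages, $\rho^j$ and $z^j_1,\dots,z^j_{t-1}$. So he can answer $b^j_t=m_t(y^j_t)$.

Then $w_{j+1}$ satisfies (ii) and (iii). It satisfies (i) by the choice of $\beta$ if $j=0$, and by induction and Lemma~\ref{lem:tester}(b) if $j\ge1$. Thus $w^*$ solves $E_{J+1}$.
\end{proof}

For soundness, fix arbitrary strategies and a stage $j$. We omit the index $j$ from $r,T,k,q,\ell,P,R,F,f$. Split the coins of stages $0,\dots,j$ into three parts:
\[
\text{the \emph{history} }(y^{\le j-2},\rho^{\le j-1},z^{\le j-1}),\qquad
\text{the \emph{key} }z^j,\qquad
\text{the \emph{context} }c=(y^{j-1},\rho^j,y^j).
\]
In round $j$ Alice has seen exactly the history and the key. So $H^j$ is the same for all $2^R$ contexts.

Consider Bob's answer $b^j_t$ as a function of $y^j_t\in Y_j$, with his earlier questions fixed. Let $\calL_t(c)$ be the set of vectors in $\K^\ell$ that agree with this function on at least a $P^{-3}$ fraction of $Y_j$. By Lemma~\ref{lem:list}(b), $|\calL_t(c)|\le2P^3$. This list is determined by what Bob receives before $y^j_t$. In particular, it does not depend on $y^j_s$ or $z^j_s$ for any $s\ge t$. Call a transcript \emph{plausible for $c$} if $m_t\in\calL_t(c)$ for all but at most $r$ indices $t$.

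Given the history and the key, say that a value $v\in\K$ is \emph{claimable} for a form $\phi$ if there are a context $c$ and a transcript such that
\begin{itemize}
\item the transcript is plausible for $c$ and satisfies the equations (ii) for $c$, and
\item for some $i$, the $i$th query for $c$ is $\phi$ and the transcript has $v_i=v$.
\end{itemize}
A \emph{conflict} occurs if some form has two claimable values. Define an oracle $\pi_j$ by letting $\pi_j(\phi)$ be the claimable value if there is exactly one, and $0$ otherwise.

Put $\mathcal W_j=W(\pi_j)$ for $1\le j\le J$, and $\mathcal W_{J+1}=\{w^*\}$. Ignoring padding, the members of $\mathcal W_{j+1}$ are transcripts of stage $j$. The definition of claimable values ranges over all contexts. Therefore \emph{$\pi_j$ and $\mathcal W_j$ depend only on what Alice has seen in round $j$}.

\begin{lemma}\label{lem:bind}
A conflict occurs in stage $j$ with probability at most $2^{-\lambda}$.
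\end{lemma}
\begin{proof}
Fix the history and two contexts $c,c'$, possibly equal. Each vector in $\K^\ell$ is a concatenation of $qr$ polynomials of degree less than $k^2$. Call $t$ \emph{bad} if a polynomial from a member of $\calL_t(c)$ and a different polynomial from a member of $\calL_t(c')$ agree at $z^j_t$. Both lists are determined by $z^j_1,\dots,z^j_{t-1}$. Conditioned on these coordinates, $t$ is bad with probability at most
\[
(2P^3qr)^2k^2/|F|\le4P^6\ell^2/|F|\le4P^8/|F|.
\]
Take a union bound over pairs of contexts and over sets of $r$ indices. Since $(64P^8)^r\le2^R$ and $fr\ge4R$, the probability that some pair has $r$ bad indices is at most
\[
2^{2R}\cdot2^{4r}\cdot\bigl(4P^8/|F|\bigr)^r\le2^{3R-fr}\le2^{-R}\le2^{-\lambda}.
\]

A conflict gives two solutions of (\ref{eq:open}) with the same $\phi$, $z^j$ and $H^j$ but different values $v$. By Lemma~\ref{lem:collide}, they have more than $3r$ collisions. They come from plausible transcripts, so at most $2r$ indices involve a message outside its list. All remaining collisions are bad indices for the two contexts, and there are more than $r$ of them.
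\end{proof}

\begin{lemma}\label{lem:plausible}
Except with probability $2^{-\lambda}$, every member of $\mathcal W_{j+1}$ that satisfies the equations (iii) of stage $j$ is plausible for the actual context.
\end{lemma}
\begin{proof}
Fix all coins except $y^j$. This fixes $\mathcal W_{j+1}$, because Alice has not seen $y^j$ in round $j+1$. By (\ref{eq:P}), $|\mathcal W_{j+1}|\le2^\lambda\le P^r$.

Fix a transcript in $\mathcal W_{j+1}$ and expose $y^j_1,y^j_2,\dots$ in order. Whether $m_t\in\calL_t(c)$ is decided before $y^j_t$ is exposed. If $m_t\notin\calL_t(c)$, then $m_t(y^j_t)=b^j_t$ has conditional probability less than $P^{-3}$. So, for a given set of $r$ indices, the probability that all of them have $m_t\notin\calL_t(c)$ and $m_t(y^j_t)=b^j_t$ is at most $P^{-3r}$. A union bound over transcripts and sets of indices gives $P^r\cdot2^{4r}\cdot P^{-3r}\le P^{-r}\le2^{-\lambda}$.
\end{proof}

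\begin{proof}[Proof of Theorem~\ref{thm:game}]
By Claim~\ref{claim:size} and Lemma~\ref{lem:gamecomplete}, only soundness remains. Let the formula be unsatisfiable. We define one more event $X_j$ for each stage.

Form a Boolean proof whose bit is $1$ exactly at the positions whose coordinate form has value $1$ under $\pi_0$. Let $X_0$ be the event that the PCP verifier accepts this proof on coins $\rho^0$. The proof depends only on $z^0$, so $\Pr\{X_0\}\le2^{-\lambda}$ by Theorem~\ref{thm:pcp}.

For $j\ge1$, let $X_j$ be the event that no member of $\mathcal W_j$ solves $E_j$, but $\pi_j$ passes the tests of stage $j$. Neither $E_j$ nor $\pi_j$ depends on $\rho^j$. So $\Pr\{X_j\}\le P_j^{-r_j}\le2^{-\lambda}$ by Lemma~\ref{lem:tester}(c).

Suppose that the verifier accepts, and that the exceptional events of Lemmas~\ref{lem:bind} and~\ref{lem:plausible} occur in no stage. Let $j\ge0$ be the least index such that some member of $\mathcal W_{j+1}$ solves $E_{j+1}$. It exists because $w^*$ solves $E_{J+1}$. This solution satisfies (iii), so it is plausible. It satisfies (ii), so its values $v_i$ are claimable. As there is no conflict, they are the answers of $\pi_j$ to the queries. Finally it satisfies (i), so $\pi_j$ passes the tests of stage $j$.

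If $j\ge1$, then $X_j$ occurs by the minimality of $j$. If $j=0$, then the accepted string $\beta$ consists of the queried bits of the Boolean proof, so $X_0$ occurs. The acceptance probability is therefore at most $3(J+1)2^{-\lambda}=O(\log^*n)\cdot2^{-\lambda}$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:sig}]
Let $M=2^{31}$. For a word $s$ over $\{+,-\}$ we define a permutation $\theta_s$ of length $M^{|s|}$. For the empty word it is a single point. The permutations $\theta_{+s}$ and $\theta_{-s}$ consist of $M$ copies of $\theta_s$ placed from left to right. Each copy lies entirely above the previous one in $\theta_{+s}$, and entirely below it in $\theta_{-s}$. Writing $\lcs$ for the length of a longest common subsequence, we claim that
\begin{equation}\label{eq:lcs}
\lcp(\theta_s,\theta_{s'})\le(2M)^{\lcs(s,s')}.
\end{equation}
We use induction on $|s|+|s'|$. The claim is clear if either word is empty. Otherwise fix a common pattern, and let $\bar s,\bar s'$ be the words with their first letters removed.

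Suppose that the first letters are equal. List the matched pairs of points from left to right. The indices of the top-level copies containing them are nondecreasing on both sides, so fewer than $2M$ pairs of copies occur. The pattern thus has length at most $2M\lcp(\theta_{\bar s},\theta_{\bar s'})$, and $\lcs(s,s')=1+\lcs(\bar s,\bar s')$.

Suppose that the first letters differ. If the pattern met two copies on each side, then its leftmost and rightmost points would form an increasing pair on one side and a decreasing pair on the other. So it lies within one copy on some side. Its length is then at most $\lcp(\theta_{\bar s},\theta_{s'})$ or $\lcp(\theta_s,\theta_{\bar s'})$. This proves (\ref{eq:lcs}).

Now fix a word $s$ of length $L$. A word $s'$ of length $L$ with $\lcs(s,s')\ge15L/16$ arises from $s$ by $L/16$ deletions and $L/16$ insertions. The number of such words is at most
\[
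\binom{L}{L/16}^22^{L/16}\le(16e)^{L/8}\,2^{L/16}\le2^{3L/4}.
\]
The usual greedy construction of a deletion code therefore finds $2^{L/4}$ words with pairwise $\lcs$ less than $15L/16$. By (\ref{eq:lcs}), the corresponding permutations have pairwise $\lcp$ at most $2^{32\cdot15L/16}=2^{-L}m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Let $n=|\sigma|$, $p_0=n+1$, and $p_j=\sigma^{-1}(j)$ for $1\le j\le n$. For $j=1,\dots,n$, go from $(p_{j-1},0,0)$ to $(p_j,0,0)$ along straight segments through
\[
(p_{j-1},1,0),\ (p_{j-1},1,j),\ (p_{j-1},0,j),\ (p_j,0,j),\ (p_j,-1,j),\ (p_j,-1,0).
\]
In each of the planes $y=\pm1$, this walk uses vertical segments with distinct $x$-coordinates. In the plane $y=0$, it uses the points $(p_j,0,0)$ and one segment at each height $j\ge1$. So it is self-avoiding, and it has $O(n^2)$ steps.

Multiply all coordinates by two and insert the midpoint of each step. The resulting walk has no contacts. Indeed, of two of its points at distance one, one is a midpoint and the other has only even coordinates. The only neighbors of a midpoint with all coordinates even are the ends of its own step.

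This walk starts at $(2n+2,0,0)$, stays in the half-space $z\ge0$, and meets the $x$-axis only at the points $(2p_j,0,0)$. Prepend the straight segment from $(2,0,-1)$ to $(2n+2,0,-1)$. The contacts are now exactly the pairs $\{(2i,0,-1),(2i,0,0)\}$ for $1\le i\le n$. The lower endpoints are visited first, in the order of $i$. The upper endpoints follow, in the order of $\sigma(i)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
For (a), take any $t\ge1$ members of the family. Let $X$ be the number of them that contain a uniform point of $Y$, and let $\mu=\mathbb E X\ge t\eta$. Then
\[
\mu^2\le\mathbb E X^2\le\mu+t^2\eta^2/2\le\mu+\mu^2/2.
\]
Hence $t\eta\le\mu\le2$. For (b), apply (a) to the agreement sets: two distinct tuples coincide at fewer than $d\le\eta^2|Y|/2$ points.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMW} P. K. Agarwal, N. H. Mustafa and Y. Wang, Fast molecular shape matching using contact maps, Journal of Computational Biology 14(2), 2007.

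\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, Deterministic simulation in LOGSPACE, STOC 1987.

\bibitem{WHIR} G. Arnon, A. Chiesa, G. Fenzi and E. Yogev, WHIR: Reed--Solomon proximity testing with super-fast verification, EUROCRYPT 2025.

\bibitem{ACY} G. Arnon, A. Chiesa and E. Yogev, IOPs with inverse polynomial soundness error, FOCS 2023.

\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy, Proof verification and the hardness of approximation problems, Journal of the ACM 45(3), 1998.

\bibitem{AS} S. Arora and S. Safra, Probabilistic checking of proofs: a new characterization of NP, Journal of the ACM 45(1), 1998.

\bibitem{BGLR} M. Bellare, S. Goldwasser, C. Lund and A. Russell, Efficient probabilistically checkable proofs and applications to approximation, STOC 1993.

\bibitem{BGKW} M. Ben-Or, S. Goldwasser, J. Kilian and A. Wigderson, Multi-prover interactive proofs: how to remove intractability assumptions, STOC 1988.

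\bibitem{DEEP} E. Ben-Sasson, L. Goldberg, S. Kopparty and S. Saraf, DEEP-FRI: sampling outside the box improves soundness, ITCS 2020.

\bibitem{BCCGP} J. Bootle, A. Cerulli, P. Chaidos, J. Groth and C. Petit, Efficient zero-knowledge arguments for arithmetic circuits in the discrete log setting, EUROCRYPT 2016.

\bibitem{BBL} P. Bose, J. F. Buss and A. Lubiw, Pattern matching for permutations, Information Processing Letters 65(5), 1998.

\bibitem{BRV} M. Bouvel, D. Rossin and S. Vialette, Longest common separable pattern between permutations, arXiv:math/0702109, 2007.

\bibitem{CCILW} A. Caprara, R. Carr, S. Istrail, G. Lancia and B. Walenz, 1001 optimal PDB structure alignments: integer programming methods for finding the maximum contact map overlap, Journal of Computational Biology 11(1), 2004.

\bibitem{CTY} G. Cormode, J. Thaler and K. Yi, Verifying computations with streaming interactive proofs, Proceedings of the VLDB Endowment 5(1), 2011.

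\bibitem{DHK} I. Dinur, P. Harsha and G. Kindler, Polynomially low error PCPs with polyloglog $n$ queries via modular composition, STOC 2015; arXiv:1505.06362.

\bibitem{GIP} D. Goldman, S. Istrail and C. H. Papadimitriou, Algorithmic aspects of protein structure similarity, FOCS 1999.

\bibitem{IZ} R. Impagliazzo and D. Zuckerman, How to recycle random bits, FOCS 1989.

\bibitem{IL} S. Istrail and F. Lam, Combinatorial algorithms for protein folding in lattice models: a survey of mathematical results, Communications in Information and Systems 9(4), 2009.

\bibitem{KBHV} Y. Kanazawa, N. Benchasattabuse, M. Hajdu\v{s}ek and R. Van Meter, Structure-informed multiple sequence alignment: a formal model and hardness results, arXiv:2606.02408, 2026.

\bibitem{Kil} J. Kilian, A note on efficient zero-knowledge proofs and arguments, STOC 1992.

\bibitem{LFKN} C. Lund, L. Fortnow, H. Karloff and N. Nisan, Algebraic methods for interactive proof systems, Journal of the ACM 39(4), 1992.

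\bibitem{MMS} K. Makarychev, R. Manokaran and M. Sviridenko, Maximum quadratic assignment problem: reduction from maximum label cover and LP-based approximation algorithm, ACM Transactions on Algorithms 10(4), 2014.

\bibitem{Man} P. Manurangsi, Almost-polynomial ratio ETH-hardness of approximating densest $k$-subgraph, STOC 2017.

\bibitem{Mos} D. Moshkovitz, The projection games conjecture and the NP-hardness of $\ln n$-approximating set-cover, Theory of Computing 11, 2015.

\bibitem{Raz} R. Raz, A parallel repetition theorem, SIAM Journal on Computing 27(3), 1998.

\end{thebibliography}
\end{document}
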